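\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rt}{\mathsf{rt}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\coNP}{\textsc{coNP}}

\title{Dynamic Controllability of Temporal Networks\\ with Dependent and Hidden Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of dynamic controllability for simple temporal networks in which the uncertain events started by one action may depend on each other and may be hidden from the agent. Whatever the dependence, these blocks of events can be eliminated one at a time, at the price of a test on pairs of outcomes. If the dependence is given by difference constraints, this yields a cubic algorithm, which covers all partially observable networks. If it is given by linear constraints, with or without disjunction, the problem is \coNP-complete. Equations between durations in different blocks also make it \coNP-hard. Choosing the fewest events to observe among given candidates is \NP-complete, but is tractable for partially observable networks when every event is a candidate. All results hold both with and without instantaneous reaction.
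\end{abstract}

\section{Introduction}

The subject of this paper is the dynamic controllability problem for the simple temporal networks with uncertainty (STNUs) of Vidal and Fargier~\cite{VF99}. Such a network is a system of difference constraints $v-u\le w$ on time points~\cite{DMP91}. The \emph{controllable} points are scheduled by an agent. Each of the remaining, \emph{contingent}, points follows its parent after a delay that nature picks from a known interval. The network is \emph{dynamically controllable} if the agent can always meet the constraints while basing each decision only on what has already happened.

The problem is tractable~\cite{MMV01} and can in fact be solved in cubic time~\cite{Morris14}. These results rest on two assumptions: the agent sees every contingent event when it occurs, and nature picks all delays independently. Several ways of enriching the model have been studied:
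\begin{itemize}
\item \emph{Hiding events.} Moffitt~\cite{Moffitt07} introduced partially observable STNUs (POSTNUs) to describe events with a common hidden cause, and gave an incomplete polynomial test. Bit-Monnot and Morris~\cite{BM23} obtained a sound and complete polynomial algorithm. Here the delays still form a forest of independent links.

\item \emph{Delaying observations.} Bhargava et al.~\cite{BMW18} gave a cubic algorithm for the case where each event is reported after an uncertain delay. Morris and Bit-Monnot~\cite{MB19} extended the approach to chains of links. They also characterised the controllability of an isolated hidden event with several indirect observations.

\item \emph{Selecting observations.} Bit-Monnot et al.~\cite{BGI16} asked which hidden events should be observed to make a plan controllable, and designed a procedure for choosing them.

\item \emph{Adding conditions and disjunctions.} Once the constraints on the agent may be conditional or disjunctive, dynamic controllability becomes \textsc{PSpace}-complete~\cite{CR16,BW19}.
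\end{itemize}
To our knowledge, the complexity of dynamic controllability has remained unknown when the constraints on the agent stay simple but the delays are \emph{dependent}.

We group the contingent points into \emph{blocks}, one for each controllable point that starts some of them, and allow the offsets within a block to range over an arbitrary compact set. For complexity bounds, this set is described by
\begin{itemize}
\item a conjunction of difference constraints (a \emph{difference block}),
\item a conjunction of linear inequalities (a \emph{linear block}), or
\item an $\{\land,\lor\}$-combination of linear inequalities (a \emph{semilinear block}).
\end{itemize}
All inequalities are non-strict and rational, and every offset has explicit bounds. POSTNUs are the networks with difference blocks whose constraints form trees.

For example, suppose a furnace is switched on at time $0$, a part is ready at a hidden time $h$, and a sensor fires at time $e$. The difference block
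\begin{equation}\label{e:furnace}
10\le h\le 30,\qquad 10\le e\le 30,\qquad -2\le e-h\le 2
\end{equation}
says that the sensor may be slightly early or late. A linear block can say that two parts sharing the furnace satisfy $h_1+h_2\le 45$. A semilinear block can say that the furnace runs in one of several modes, each with its own bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Blocks & Independent blocks & Equations between blocks\\
\hline\hline
difference & $O(n^3)$ (Thm.~\ref{t:cubic}) & \coNP-hard (Thm.~\ref{t:across})\\
\hline
linear & \coNP-complete (Thms.~\ref{t:conp}, \ref{t:linear}) & \coNP-hard\\
\hline
semilinear & \coNP-complete (Thms.~\ref{t:conp}, \ref{t:linear}) & \coNP-hard\\
\hline
\end{tabular}
\caption{Dynamic controllability of networks with $n$ points. The upper bounds allow any set of hidden points. The lower bounds need none.}\label{tab:results}
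\end{table}

\paragraph{Our contribution}
Table~\ref{tab:results} collects the complexity bounds. The upper bounds come from one structural result, Theorem~\ref{t:elim}. Every controllable network with contingent points has a block for which no other block has to wait. This block can be replaced by ordinary constraints that mention only the least and greatest offsets of its points. Dependence and observability then matter only in a test on two outcomes of that block. This has three consequences.
\begin{itemize}
\item For difference blocks, the test has a closed form, and the whole problem takes cubic time. Tractability of the special case of POSTNUs is due to Bit-Monnot and Morris~\cite{BM23}. We are not aware of an earlier cubic bound for that case.

\item Failure of controllability is always witnessed by linearly many outcomes per block, however long the game between the agent and nature lasts. So even semilinear blocks stay within \coNP.

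\item For difference blocks, the sufficient sets of observations are the hitting sets of an explicit family. This settles the complexity of selecting the fewest observations (Theorems~\ref{t:select} and~\ref{t:cover}).
\end{itemize}
The elimination builds on ideas known for independent delays. Our bounds $\lambda_a$ correspond to the wait constraints of Morris et al.~\cite{MMV01}, and our order on blocks is akin to the recursion in Morris's algorithm~\cite{Morris14}. Bit-Monnot and Morris~\cite{BM23} also separate local problems about hidden events from a global one, by means of reduction rules on labelled edges.

\section{Semantics and notation}\label{s:defs}

A \emph{network} $\N$ consists of
\begin{itemize}
\item a finite set $X$ of \emph{controllable points} with a subset $A$ of \emph{roots};
\item for each $a\in A$, a finite non-empty \emph{block} $K_a$ of \emph{contingent points} and a non-empty compact set $\Omega_a\subseteq\R^{K_a}$ of \emph{outcomes}, where the blocks are disjoint from each other and from $X$;
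\item a set $O$ of \emph{observable} contingent points, the others being \emph{hidden};
\item a finite set of \emph{edges} $(u,v,w)$, where $u$ and $v$ are points and $w\in\R$.
\end{itemize}
We denote the number of points by $n$. A \emph{scenario} $\omega$ is a choice of one outcome for every block. For $v\in K_a$, we put $\rt(v)=a$ and let $\lo(v)$ and $\hi(v)$ be the least and greatest values of $\omega(v)$. For $x\in X$, we put $\rt(x)=x$ and $\omega(x)=\lo(x)=0$.

A \emph{strategy} $\sigma$ assigns to each scenario $\omega$ a map $\sigma_\omega\colon X\to\R$, which we extend to all points by
\[
\sigma_\omega(v)=\sigma_\omega(\rt(v))+\omega(v).
\]
It is \emph{viable} if $\sigma_\omega(v)-\sigma_\omega(u)\le w$ for every scenario $\omega$ and every edge $(u,v,w)$.

We fix ${\lhd}\in\{\le,<\}$ and regard an observable event at time $r$ as known at time $t$ if $r\lhd t$. Thus, $\le$ allows instantaneous reaction and $<$ forbids it. We assume throughout that
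\begin{equation}\label{e:positive}
\text{no $e\in O$ satisfies $\lo(e)\lhd 0$.}
\end{equation}
This says that observable offsets are positive under $\le$ and non-negative under $<$. Without it, the decision to execute a root could depend on the events which that root starts.

Let $f$ and $f'$ be real-valued maps on the same set of points. We write $f\approx_t f'$ if, for every observable $e$ in that set, either $f(e)=f'(e)$, or both $f(e)\lhd t$ and $f'(e)\lhd t$ fail. This is an equivalence relation, and it becomes finer as $t$ grows. By~\eqref{e:positive}, any two outcomes of a block are $\approx_0$-equivalent.

As in~\cite{MMV01,Huns09}, a strategy $\sigma$ is \emph{dynamic} if, for all $\omega$, $\omega'$, $t$ and $x\in X$,
\[
\sigma_\omega\approx_t\sigma_{\omega'}\ \text{ and }\ \sigma_\omega(x)\le t\qquad\text{imply}\qquad \sigma_{\omega'}(x)=\sigma_\omega(x).
\]
We call $\N$ \emph{dynamically controllable} (DC) if it has a viable dynamic strategy.

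The \emph{splitting time} of $\sigma_\omega$ and $\sigma_{\omega'}$ is the least of the numbers $\sigma_\omega(x)$ and $\sigma_{\omega'}(x)$, taken over all $x\in X$ with $\sigma_\omega(x)\ne\sigma_{\omega'}(x)$. It is $\infty$ if there is no such $x$.

\begin{lemma}\label{l:split}
Suppose $\sigma$ is dynamic and the splitting time $t$ of $\sigma_\omega$ and $\sigma_{\omega'}$ is finite. Then there is $e\in O$, with root $b$, such that
\[
\omega(e)\ne\omega'(e),\qquad \sigma_\omega(b)=\sigma_{\omega'}(b)<t,\qquad \sigma_\omega(b)+\min\{\omega(e),\omega'(e)\}\lhd t.
\]
\end{lemma}

\begin{proof}
As $\sigma$ is dynamic, $\sigma_\omega\not\approx_t\sigma_{\omega'}$. So there is $e\in O$ with $\sigma_\omega(e)\ne\sigma_{\omega'}(e)$ and, say, $\sigma_\omega(e)\lhd t$. By~\eqref{e:positive}, its root $b$ satisfies $\sigma_\omega(b)<t$. Hence $\sigma_\omega(b)=\sigma_{\omega'}(b)$, and the other two statements follow.
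\end{proof}

\begin{lemma}\label{l:local}
Suppose $\sigma$ is dynamic, and $\omega$, $\omega'$ agree outside $K_a$ and have outcomes $\kappa$, $\kappa'$ on $K_a$. Then $\sigma_\omega(a)=\sigma_{\omega'}(a)$. If $\kappa\approx_s\kappa'$, $x\in X$ and $\sigma_\omega(x)\le\sigma_\omega(a)+s$, then $\sigma_{\omega'}(x)=\sigma_\omega(x)$.
\end{lemma}

\begin{proof}
We may assume that the splitting time $t$ is finite. The point $e$ from Lemma~\ref{l:split} lies in $K_a$, which gives the first statement. The number $m=\min\{\kappa(e),\kappa'(e)\}$ satisfies $m\lhd t-\sigma_\omega(a)$ but not $m\lhd s$. So $\sigma_\omega(a)+s<t$, which gives the second.
\end{proof}

In particular, changing the outcome of $K_a$ moves no controllable point scheduled at or before $a$.

\section{Elimination of blocks}\label{s:elim}

We call $\N$ \emph{consistent} if there is no cycle of negative weight inside $X$. Every DC network is consistent. A network without blocks is DC if and only if it is consistent~\cite{DMP91}.

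Suppose $\N$ is consistent. Let $D(u,v)\in\R\cup\{\infty\}$ be the least weight of a (possibly empty) path from $u$ to $v$ \emph{all of whose inner points are controllable}. For $x\in X$, we have $D(x,x)=0$ and $D(u,v)\le D(u,x)+D(x,v)$. Every viable strategy satisfies $\sigma_\omega(v)-\sigma_\omega(u)\le D(u,v)$.

For $a\in A$ and $v\notin K_a$, set
\[
\lambda_a(v)=\max_{h\in K_a}\bigl(\hi(h)-D(v,h)\bigr)\ \in\ \R\cup\{-\infty\}.
\]
Some outcome of $K_a$ forces $v$ to be at least $\lambda_a(v)$ later than $a$. For roots $a$ and $b$, possibly equal, we write $a\prec b$ if $\lambda_a(v)>\lo(v)$ for some $v\notin K_a$ with $\rt(v)=b$. A root $a$ is \emph{last} if there is no root $b$ with $a\prec b$.

\begin{lemma}\label{l:last}
If $\sigma$ is viable and dynamic and $a\prec b$, then $\sigma_\omega(a)<\sigma_\omega(b)$ for all $\omega$. Hence every DC network with $A\ne\emptyset$ has a last root.
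\end{lemma}

\begin{proof}
Take $v\notin K_a$ and $h\in K_a$ with $\rt(v)=b$ and $\hi(h)-D(v,h)>\lo(v)$. Suppose $\sigma_\omega(b)\le\sigma_\omega(a)$.

By Lemma~\ref{l:local}, this inequality survives any change of the outcome of $K_a$. It also survives any change of the outcome of $K_b$. Indeed, if $a$ came strictly before $b$ after such a change, then undoing the change would move neither of them.

So we may assume that $\omega(v)=\lo(v)$ and $\omega(h)=\hi(h)$. Viability now gives
\[
\sigma_\omega(a)+\hi(h)-D(v,h)\le\sigma_\omega(v)=\sigma_\omega(b)+\lo(v)\le\sigma_\omega(a)+\lo(v),
\]
contrary to the choice of $v$ and $h$. It follows that $\prec$ is acyclic in a DC network.
\end{proof}

Let $a$ be a last root. We obtain the network $\N/a$ by deleting $K_a$ with its incident edges, keeping $a$ as an ordinary controllable point, and adding the following edges:
\begin{itemize}
\item[(e1)] $(a,v,w+\lo(g))$, for every edge $(g,v,w)$ of $\N$ with $g\in K_a$ and $v\notin K_a$;
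\item[(e2)] $(v,a,-\lambda_a(v))$, for every $v\notin K_a$ with $-\infty<\lambda_a(v)\le\lo(v)$.
\end{itemize}

A \emph{triple} of $K_a$ is a tuple $(g,x,h)\in K_a\times X\times K_a$ for which $D(g,x)$ and $D(x,h)$ are finite. A \emph{conflict} for it is a pair $\kappa,\kappa'\in\Omega_a$ such that
\begin{equation}\label{e:conflict}
\kappa\approx_s\kappa'\quad\text{and}\quad \kappa'(h)-D(x,h)>s,\qquad\text{where } s=\kappa(g)+D(g,x).
\end{equation}
In words, $\kappa$ requires $x$ by offset $s$, the outcome $\kappa'$ requires it later, and the two still look the same at $s$. We call $K_a$ \emph{safe in} $\N$ if
\begin{itemize}
\item[(s1)] $\kappa(h)-\kappa(g)\le w$, for every $\kappa\in\Omega_a$ and every edge $(g,h,w)$ with $g,h\in K_a$;
\item[(s2)] no triple of $K_a$ has a conflict.
\end{itemize}

\begin{theorem}\label{t:elim}
Let $a$ be a last root of a consistent network $\N$. Then $\N$ is DC if and only if $K_a$ is safe in $\N$ and $\N/a$ is DC.
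\end{theorem}

\begin{proof}
We write $\lambda$ for $\lambda_a$. Scenarios of $\N$ are written $\rho\kappa$, where $\rho$ is a scenario of $\N/a$ and $\kappa\in\Omega_a$.

$(\Rightarrow)$ Let $\sigma$ be a viable dynamic strategy for $\N$. Condition (s1) follows from viability. Suppose $\kappa,\kappa'$ satisfy~\eqref{e:conflict}. Fix any $\rho$ and put $T=\sigma_{\rho\kappa}(a)$. By viability, $\sigma_{\rho\kappa}(x)\le T+s$. By Lemma~\ref{l:local}, the times of $a$ and $x$ are the same under $\rho\kappa'$. Hence $T+\kappa'(h)\le T+s+D(x,h)$, contrary to~\eqref{e:conflict}. This proves (s2).

For each $g\in K_a$, choose $\kappa_g\in\Omega_a$ with $\kappa_g(g)=\lo(g)$, and write $\sigma^g_\rho$ for $\sigma_{\rho\kappa_g}$. Define a strategy for $\N/a$ by
\[
\tau_\rho(x)=\min_{g\in K_a}\sigma^g_\rho(x).
\]
The same equation then holds for every point of $\N/a$. By Lemma~\ref{l:local}, $\tau_\rho(a)=\sigma^g_\rho(a)$ for all $g$.

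We first check that $\tau$ is viable. The edges inherited from $\N$ are satisfied because solutions of difference constraints are closed under minima. For an edge (e1), we have
\[
\tau_\rho(v)\le\sigma^g_\rho(v)\le\sigma^g_\rho(g)+w=\tau_\rho(a)+\lo(g)+w.
\]
For an edge (e2), it is enough to show that $\sigma_\omega(v)\ge\sigma_\omega(a)+\lambda(v)$ for every scenario $\omega$. If $\sigma_\omega(\rt(v))>\sigma_\omega(a)$, this follows from $\lambda(v)\le\lo(v)$. Otherwise, take $h\in K_a$ with $\lambda(v)=\hi(h)-D(v,h)$ and change the outcome of $K_a$ so that $h$ has offset $\hi(h)$. By Lemma~\ref{l:local}, neither $a$ nor $v$ moves, and viability gives the inequality.

To check that $\tau$ is dynamic, suppose $\tau_\rho\approx_t\tau_{\rho'}$. Let $t_0$ be the least splitting time of $\sigma^g_\rho$ and $\sigma^g_{\rho'}$ over all $g\in K_a$. Then, for $x\in X$,
\begin{equation}\label{e:early}
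\tau_\rho(x)<t_0\quad\text{implies}\quad\tau_{\rho'}(x)=\tau_\rho(x).
\end{equation}
Indeed, a $g$ attaining the minimum for $\rho$ shows that $\tau_{\rho'}(x)\le\tau_\rho(x)<t_0$, and the converse inequality follows symmetrically.

So it suffices to prove $t_0>t$. Suppose $t_0\le t$, and apply Lemma~\ref{l:split} to a $g$ attaining $t_0$. We obtain an observable $e\notin K_a$, with root $b$, such that $\rho(e)\ne\rho'(e)$, $\sigma^g_\rho(b)<t_0$ and $\sigma^g_\rho(b)+\min\{\rho(e),\rho'(e)\}\lhd t_0$. By~\eqref{e:early}, $\tau_{\rho'}(b)=\tau_\rho(b)\le\sigma^g_\rho(b)$. Hence $\tau_\rho(e)\ne\tau_{\rho'}(e)$ and $\min\{\tau_\rho(e),\tau_{\rho'}(e)\}\lhd t$. This contradicts $\tau_\rho\approx_t\tau_{\rho'}$.

\smallskip
$(\Leftarrow)$ We construct a schedule that reacts to $K_a$ alone, and then take its maximum with a strategy for $\N/a$.

Call a map $q\colon\Omega_a\to\R\cup\{-\infty\}$ \emph{causal} if $\kappa\approx_s\kappa'$ and $q(\kappa)\le s$ imply $q(\kappa')=q(\kappa)$. Constant maps are causal. Causal maps are closed under finite minima and under adding a non-negative constant.

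For $g\in K_a$ and $y\in X$ with finite $D(g,y)$, let $F_{g,y}(\kappa)$ be the infimum of
\[
S_{g,y}(\kappa)=\{\,s\in\R\mid \kappa'(g)+D(g,y)\le s\text{ for some }\kappa'\in\Omega_a\text{ with }\kappa'\approx_s\kappa\,\}.
\]
Intuitively, this is the first moment at which the deadline that $g$ imposes on $y$ may have arrived. It is finite, since $\lo(g)+D(g,y)\le F_{g,y}(\kappa)\le\kappa(g)+D(g,y)$.

\begin{claim}\label{c:F}
\textup{(i)} $F_{g,y}$ is causal.
\textup{(ii)} $\kappa(h)-D(y,h)\le F_{g,y}(\kappa)$ for all $h\in K_a$.
\textup{(iii)} If $x\in X$ and $D(y,x)<0$, then $F_{g,x}\le F_{g,y}+D(y,x)$.
\end{claim}

\begin{proof}
(i) Suppose $\kappa\approx_t\tilde\kappa$ and $F_{g,y}(\kappa)\le t$. The sets $S_{g,y}(\kappa)$ and $S_{g,y}(\tilde\kappa)$ agree on $(-\infty,t]$. If $\lhd$ is $\le$, then $\kappa\approx_{t'}\tilde\kappa$ for some $t'>t$, so the sets agree up to $t'$ and have the same infimum.

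If $\lhd$ is $<$, it suffices to show that the infimum $s_0=F_{g,y}(\kappa)$ is attained. In this case the $\approx_{s_0}$-class of $\kappa$ is closed, hence compact. It contains the outcome $\kappa'$ witnessing any $s\in S_{g,y}(\kappa)$. So the minimum of $\kappa'(g)+D(g,y)$ over this class is at most $s_0$, that is, $s_0\in S_{g,y}(\kappa)$.

(ii) We may assume that $D(y,h)$ is finite. Let $\kappa'$ witness $s\in S_{g,y}(\kappa)$, and put $s'=\kappa'(g)+D(g,y)\le s$. Then $\kappa'\approx_{s'}\kappa$. By (s2), the pair $\kappa',\kappa$ is not a conflict for $(g,y,h)$, so $\kappa(h)-D(y,h)\le s'\le s$.

(iii) An outcome witnessing $s\in S_{g,y}(\kappa)$ also witnesses $s+D(y,x)\in S_{g,x}(\kappa)$, because $s+D(y,x)<s$ and $D(g,x)\le D(g,y)+D(y,x)$.
\end{proof}

Put $q_h(\kappa)=\kappa(h)$ for $h\in K_a$. For $x\in X$, put
\[
q_x(\kappa)=\min\Bigl\{\lambda(x),\ \min_{g,y}\bigl(F_{g,y}(\kappa)+D(y,x)\bigr)\Bigr\},
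\]
where $(g,y)$ ranges over the pairs in $K_a\times X$ with finite $D(g,y)$ and $D(y,x)$.

\begin{claim}\label{c:q}
\textup{(i)} For $x\in X$, the map $q_x$ is causal, and it is positive if $\lambda(x)>0$.
\textup{(ii)} $q_v\le q_u+w$ for every edge $(u,v,w)$ with $u,v\in X\cup K_a$.
\end{claim}

\begin{proof}
Claim~\ref{c:F}(ii), the inequality $D(y,h)\le D(y,x)+D(x,h)$ and the definition of $\lambda$ give
\begin{equation}\label{e:lower}
\kappa(h)-D(x,h)\le q_x(\kappa),\qquad\text{for all $h\in K_a$ and $x\in X$.}
\end{equation}

(i) By Claim~\ref{c:F}(iii), the terms with $D(y,x)<0$ can be dropped from the definition of $q_x$. The remaining terms are causal, and so is their minimum. If $q_x(\kappa)\le 0$ for some $\kappa$, then $q_x$ is constant, as all outcomes are $\approx_0$-equivalent. In that case~\eqref{e:lower} gives $\lambda(x)\le 0$.

(ii) For $u,v\in K_a$, this is (s1). For $u\in X$ and $v\in K_a$, it follows from~\eqref{e:lower}. For $u\in K_a$ and $v\in X$, we have $q_v(\kappa)\le F_{u,v}(\kappa)\le\kappa(u)+w$. For $u,v\in X$, it follows from $\lambda(v)\le\lambda(u)+w$ and $D(y,v)\le D(y,u)+w$.
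\end{proof}

Now let $\tau$ be a viable dynamic strategy for $\N/a$, and define
\[
\sigma_{\rho\kappa}(x)=\max\{\tau_\rho(x),\ \tau_\rho(a)+q_x(\kappa)\},\qquad x\in X.
\]
If $\lambda(x)\le 0$, then $q_x\le\lambda(x)$ and (e2) give $\sigma_{\rho\kappa}(x)=\tau_\rho(x)$. As $a$ is last, this applies to every root of $\N$, including $a$. So $\sigma_{\rho\kappa}$ and $\tau_\rho$ also agree on all blocks other than $K_a$.

We show that $\sigma$ is viable. Fix $\rho$ and $\kappa$, omit them from the notation, and put $T=\tau(a)$. Let $(u,v,w)$ be an edge of $\N$. One of the following cases applies.
\begin{itemize}
\item \emph{$v\notin K_a$ and $\sigma(v)=\tau(v)$.} If $u\notin K_a$, then $\tau(v)-w\le\tau(u)\le\sigma(u)$. If $u\in K_a$, then (e1) gives $\tau(v)-w\le T+\lo(u)\le\sigma(u)$.

\item \emph{$v\in X\cup K_a$ and $\sigma(v)=T+q_v$.} If $u\in X\cup K_a$, then $\sigma(v)-w\le T+q_u\le\sigma(u)$ by Claim~\ref{c:q}(ii). Suppose $u$ is in another block. Then $q_v\le\lambda(v)\le\lambda(u)+w$ if $v\in X$, and $q_v\le\hi(v)\le\lambda(u)+w$ if $v\in K_a$. As $a$ is last, $\lambda(u)\le\lo(u)$. So (e2) gives $\sigma(v)-w\le T+\lambda(u)\le\tau(u)=\sigma(u)$.
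\end{itemize}

Finally, we show that $\sigma$ is dynamic. Suppose $\sigma_{\rho\kappa}\approx_t\sigma_{\rho'\kappa'}$ and $\sigma_{\rho\kappa}(x)\le t$. Then $\tau_\rho\approx_t\tau_{\rho'}$ and $\tau_\rho(x)\le t$, so $\tau_{\rho'}(x)=\tau_\rho(x)$. If $\lambda(x)\le 0$, we are done. Otherwise, Claim~\ref{c:q}(i) shows that $T=\tau_\rho(a)$ satisfies $T<T+q_x(\kappa)\le t$. Hence $\tau_{\rho'}(a)=T$, and therefore $\kappa\approx_{t-T}\kappa'$. As $q_x$ is causal, $q_x(\kappa')=q_x(\kappa)$. Thus $\sigma_{\rho'\kappa'}(x)=\sigma_{\rho\kappa}(x)$.
\end{proof}

An \emph{elimination run} starts from $\N$ and repeatedly eliminates an arbitrary last root. It \emph{fails} if it meets a network that is inconsistent, or that has roots but no last root. Otherwise, it ends with a consistent network without blocks and \emph{succeeds}. A run depends only on the edges, the blocks and the values of $\lo$ and $\hi$. Lemma~\ref{l:last} and Theorem~\ref{t:elim} give the following criterion.

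\begin{corollary}\label{c:run}
Fix any elimination run for $\N$. Then $\N$ is DC if and only if the run succeeds and every block is safe in the network from which it is eliminated.
\end{corollary}

For complexity bounds, we assume that the weights are rational and keep only the lightest edge for each ordered pair of points.

\begin{lemma}\label{l:cost}
Given $\lo$ and $\hi$, an elimination run and all of its matrices $D$ can be computed with $O(n^3)$ arithmetic operations and comparisons on numbers of polynomial size.
\end{lemma}

\begin{proof}
The Floyd--Warshall algorithm with pivots in $X$ checks consistency and computes the first matrix. It remains to spend $O(n^2)$ operations per round. As the blocks are disjoint, this is enough to compute all values $\lambda_b(v)$, find a last root $a$, and form the weights $w'$ of $\N/a$, with $\infty$ for absent edges.

The paths counted by $D$ have no inner points in $K_a$, and all new edges are incident with $a$. Put
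\begin{align*}
\mathsf{in}(u)&=\min\bigl\{D(u,a),\ w'(u,a),\ \min_{x\in X}(D(u,x)+w'(x,a))\bigr\},\\
\mathsf{out}(v)&=\min\bigl\{D(a,v),\ w'(a,v),\ \min_{x\in X}(w'(a,x)+D(x,v))\bigr\}.
\end{align*}
A new simple negative cycle passes through $a$ exactly once. So $\N/a$ is consistent if and only if $\mathsf{out}(x)+\mathsf{in}(x)\ge 0$ for all $x\in X$. In that case a lightest path need not meet $a$ twice, and the new matrix is $\min\{D(u,v),\mathsf{in}(u)+\mathsf{out}(v)\}$.

Each round uses only sums and differences, and multiplies the largest absolute value by at most a constant. Hence all numbers have polynomial size.
\end{proof}

\begin{theorem}\label{t:conp}
\textup{(i)} If $\N$ is not DC, then there are non-empty sets $\Omega'_a\subseteq\Omega_a$, of size at most $2|K_a|+2$, such that $\N$ restricted to these outcomes is not DC.
\textup{(ii)} Dynamic controllability of networks with semilinear blocks is in \coNP.
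\end{theorem}

\begin{proof}
(i) Fix an elimination run. For each contingent point $v$, keep one outcome attaining $\lo(v)$ and one attaining $\hi(v)$. If the run succeeds, some block is unsafe, and we also keep the one or two outcomes that violate (s1) or (s2). The restricted network has the same run, so it is not DC by Corollary~\ref{c:run}.

(ii) The outcomes in (i) can be chosen rational and of polynomial size. Indeed, $\Omega_a$ is a finite union of polytopes, each defined by some of the input inequalities, and $\lo(v)$ and $\hi(v)$ are attained at their vertices. For a violation, fix the polytopes containing the outcomes and, in case (s2), the set of events known at offset $s$. The violation is then described by a feasible system of strict and non-strict linear inequalities. This system has polynomial size by Lemma~\ref{l:cost}, and so has a solution of polynomial size~\cite{Schrijver86}.

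To certify that $\N$ is not DC, we guess the sets $\Omega'_a$, check that $\Omega'_a\subseteq\Omega_a$, and apply Corollary~\ref{c:run} to the restricted network, trying all pairs of outcomes. This is sound because a viable dynamic strategy remains so when outcomes are removed.
\end{proof}

\section{Tractability of difference blocks}\label{s:diff}

Suppose $\Omega_a$ is defined by difference constraints on $K_a\cup\{a\}$, with $\kappa(a)=0$. For points $u,v$ in this set, let
\[
d(u,v)=\max_{\kappa\in\Omega_a}\bigl(\kappa(v)-\kappa(u)\bigr).
\]
We use three standard facts (see~\cite{DMP91}): $d$ is the shortest-path matrix of the constraints; every map $v\mapsto c+d(u,v)$ satisfies the constraints; and so does the minimum of any two solutions. Note that $d(a,h)=\hi(h)$ and $d(g,a)=-\lo(g)$.

We call a triple $(g,x,h)$ of $K_a$ \emph{critical} if $d(g,a)+d(a,h)>D(g,x)+D(x,h)$. Its set of \emph{witnesses} is
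\[
W(g,x,h)=\{\,e\in K_a\mid d(g,e)\lhd D(g,x)\ \text{ and }\ d(g,e)+d(e,h)\le D(g,x)+D(x,h)\,\}.
\]
The first condition says that $e$ comes early enough, and the second that it is informative enough. The next lemma shows that several observations never resolve a triple unless one of them does so alone. It is in the spirit of the characterisation of isolated hidden events in~\cite{MB19}.

\begin{lemma}\label{l:witness}
A triple of a difference block has a conflict if and only if it is critical and has no observable witness.
\end{lemma}

\begin{proof}
Let $\kappa,\kappa'$ be a conflict for $(g,x,h)$. Then $\kappa'(h)-\kappa(g)>D(g,x)+D(x,h)$, so the triple is critical. Suppose $e$ is an observable witness. Then $\kappa(e)\le\kappa(g)+d(g,e)\lhd s$, and so $\kappa'(e)=\kappa(e)$. This gives
\[
\kappa'(h)-\kappa(g)\le d(g,e)+d(e,h)\le D(g,x)+D(x,h),
\]
a contradiction.

Conversely, suppose the triple is critical and has no observable witness. Put
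\begin{align*}
Z&=\{a\}\cup\{e\in O\cap K_a\mid d(g,e)\lhd D(g,x)\},\\
\kappa(v)&=d(g,v)-d(g,a),\\
\kappa'(v)&=\min_{e\in Z}\bigl(\kappa(e)+d(e,v)\bigr).
\end{align*}
Both maps satisfy the constraints, and $\kappa'\ge\kappa$ with equality on $Z$. In particular, $\kappa(a)=\kappa'(a)=0$, so both are outcomes.

Let $s=\kappa(g)+D(g,x)$. For an observable $e\in K_a\setminus Z$, the relation $\kappa(e)\lhd s$ fails, and hence so does $\kappa'(e)\lhd s$. Thus $\kappa\approx_s\kappa'$. Finally,
\[
\kappa'(h)-\kappa(g)=\min_{e\in Z}\bigl(d(g,e)+d(e,h)\bigr)>D(g,x)+D(x,h),
\]
where the term for $a$ is handled by criticality and the others by the absence of an observable witness.
\end{proof}

\begin{example}
Take the block~\eqref{e:furnace} with $e$ observable, and suppose the part must be removed at a time $x$ with $h+3\le x\le h+7$. Then $D(h,x)=7$ and $D(x,h)=-3$. The only triple $(h,x,h)$ is critical, and $e$ is a witness since $d(h,e)=d(e,h)=2$. Indeed, $x=e+5$ is a viable dynamic strategy. If $7$ is replaced by $6$, the construction above gives the conflict $(h,e)=(10,12)$ and $(h,e)=(14,12)$.
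\end{example}

\begin{theorem}\label{t:cubic}
Dynamic controllability of networks with difference blocks, and in particular of POSTNUs, can be decided with $O(n^3)$ arithmetic operations and comparisons on numbers of polynomial size.
\end{theorem}

\begin{proof}
We compute $d$ for all blocks with $O(n^3)$ operations, and then an elimination run by Lemma~\ref{l:cost}. By Corollary~\ref{c:run}, it suffices to test the safety of a block of size $k$ with $O(k^2n)$ operations.

Condition (s1) says that $d(g,h)\le w$ for every edge inside the block. For (s2), we use Lemma~\ref{l:witness}. For each $g$, sort the observable points $e$ of the block by $d(g,e)$. For each $h$, compute the minimum of $d(g,e)+d(e,h)$ over every prefix of this list. This takes $O(k^3)$ operations in all. For each pair $(g,x)$, the points with $d(g,e)\lhd D(g,x)$ form a prefix, which is found with $O(k)$ operations. Each triple is then tested in constant time.
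\end{proof}

\subsection{Choosing the events to observe}

We now turn to the question raised by Bit-Monnot et al.~\cite{BGI16}. In the \emph{selection problem}, we are given a network with difference blocks and a set $C$ of hidden \emph{candidates}, none of which satisfies $\lo(e)\lhd 0$. We look for a smallest $C'\subseteq C$ such that the network becomes DC when $O$ is replaced by $O\cup C'$.

\begin{theorem}\label{t:select}
\textup{(i)} In polynomial time, one can either establish that no $C'$ works, or compute at most $n^3$ sets such that $C'$ works if and only if it meets each of them.
\textup{(ii)} For POSTNUs in which every hidden point is a candidate, the selection problem is solvable in polynomial time.
\end{theorem}

\begin{proof}
(i) The elimination run, condition (s1), the critical triples and their sets of witnesses do not depend on $O$. If the run fails or (s1) is violated, then no $C'$ works. Otherwise, by Corollary~\ref{c:run} and Lemma~\ref{l:witness}, we take those sets $W(g,x,h)$ of critical triples that are disjoint from $O$.

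(ii) In a POSTNU, $K_a\cup\{a\}$ is a tree with root $a$, and each of its links has bounds $0\le l\le u$. The value $d(v,v')$ is the sum, along the tree path from $v$ to $v'$, of $u$ for each downward step and $-l$ for each upward one.

We claim that each non-empty set in (i) is a subtree. The points $e$ with $d(g,e)\lhd D(g,x)$ are closed under taking parents, so they form a connected set. Further, $d(g,e)+d(e,h)$ equals $d(g,h)$ plus the sum of $u-l$ over the links joining $e$ to the path between $g$ and $h$. So the second condition on witnesses also defines a connected set, which omits $a$ if the triple is critical. In a tree, the intersection of two connected sets is connected. This proves the claim.

If one of the sets is empty, there is no solution. Otherwise, we use the usual greedy algorithm for hitting subtrees. Take a set $W$ whose top point $p$ is as deep as possible. Any other set that meets $W$ has its top point at or above $p$, and so contains $p$. Hence some optimal solution contains $p$. We select $p$, discard the sets containing it, and repeat.
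\end{proof}

By (i), the greedy set-cover algorithm~\cite{Chvatal79} approximates the general selection problem within a factor of $O(\log n)$, even if the candidates have costs.

\section{Lower bounds}\label{s:lower}

The algorithms above rely on three properties: the outcomes of a difference block are closed under minima, different blocks are independent, and the top point of each subtree in Theorem~\ref{t:select}(ii) is a candidate. We show that hardness arises when any one of them is given up. The reductions work for both choices of $\lhd$.

\subsection{\coNP-hardness of controllability}

\begin{theorem}[linear blocks]\label{t:linear}
Dynamic controllability is \coNP-hard for networks with two controllable points, one linear block and no hidden points.
\end{theorem}

\begin{proof}
Let $\varphi$ be a CNF with three literal occurrences in each clause. The network has controllable points $a$ and $x$. The block $K_a$ consists of a point $g$ and a point $e_\ell$ for every literal $\ell$ over the variables of $\varphi$. Writing $z=\kappa(g)-100$, we define $\Omega_a$ by $0\le z\le 10$, $10\le\kappa(e_\ell)\le 50$, and
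\begin{align}
\kappa(e_p)+\kappa(e_{\neg p})&\le 35+3z, &&\text{for every variable $p$,}\label{e:var}\\
\kappa(e_{\ell_1})+\kappa(e_{\ell_2})+\kappa(e_{\ell_3})&\ge 7z, &&\text{for every clause $\ell_1\lor\ell_2\lor\ell_3$.}\label{e:clause}
\end{align}
This set is non-empty: take $z=0$ and all $\kappa(e_\ell)=10$. The edges are $(g,x,-80)$ and $(x,g,89)$.

The elimination run succeeds, (s1) is vacuous, and the only triple is $(g,x,g)$. So the network fails to be DC if and only if there are outcomes $\kappa,\kappa'$, with values $z,z'$, such that
\begin{equation}\label{e:pair}
\kappa\approx_{20+z}\kappa'\qquad\text{and}\qquad z'>z+9.
\end{equation}
We show that this happens if and only if $\varphi$ is satisfiable.

Suppose~\eqref{e:pair} holds. Then $z<1$ and $z'>9$. By~\eqref{e:var}, the set $L=\{\ell\mid\kappa(e_\ell)\ge 20\}$ contains no complementary literals. By~\eqref{e:clause}, every clause has a literal $\ell$ with $\kappa'(e_\ell)>21>20+z$. As $\kappa\approx_{20+z}\kappa'$, we have $\kappa(e_\ell)\ge 20+z$, and so $\ell\in L$. Thus $\varphi$ is satisfiable.

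Conversely, take a satisfying assignment. Put $z=0$ and $z'=10$. Let $\kappa(e_\ell)=\kappa'(e_\ell)=10$ for the false literals, and $\kappa(e_\ell)=25$, $\kappa'(e_\ell)=50$ for the true ones. Both maps satisfy~\eqref{e:var} and~\eqref{e:clause}, and together they satisfy~\eqref{e:pair}.
\end{proof}

Next, we allow the set of scenarios to be restricted by equations $\omega(c)=\omega(c')$ between points of different blocks. The definitions of viable and dynamic strategies stay the same.

\begin{theorem}[equations between blocks]\label{t:across}
With such equations, dynamic controllability is \coNP-hard for networks with difference blocks and no hidden points.
\end{theorem}

\begin{proof}
An STNU is \emph{weakly controllable} if it has a viable, not necessarily dynamic, strategy. Deciding this is \coNP-complete~\cite{MM99}.

Take an STNU. By adding $1$ to all offsets and adjusting the edges, we may assume that the offsets lie in $[1,U]$ for some $U$. Add a root $r$ whose block has a copy $c'$, with bounds $[1,U]$, of each contingent point $c$, and impose the equations $\omega(c')=\omega(c)$. Require every old controllable point to be at least $U+1$ later than $r$.

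A viable strategy for the new network restricts to one for the STNU. Conversely, given a viable strategy for the STNU, schedule $r$ at $0$ and translate each schedule so that all old controllable points are at $U+1$ or later. The result is viable. It is dynamic because the copies reveal the whole scenario before time $U+1$.
\end{proof}

\subsection{\NP-hardness of selection}

\begin{theorem}\label{t:cover}
Deciding whether the selection problem has a solution of size at most $k$ is \NP-complete, even for POSTNUs with one block in which all contingent points but one are candidates.
\end{theorem}

\begin{proof}
Membership in \NP{} follows from Theorem~\ref{t:cubic}. For hardness, we reduce from vertex cover~\cite{Karp72}. Given a graph, take a root $a$, a child $p$ of $a$, and a child $v_i$ of $p$ for every vertex $i$. All links have bounds $[1,2]$ and all contingent points are hidden. The candidates are the $v_i$. For every edge $\{i,j\}$ of the graph with $i<j$, add a controllable point $x_{ij}$ and the edges $(v_i,x_{ij},2)$ and $(x_{ij},v_j,-1)$.

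The elimination run succeeds, (s1) is vacuous, and the only triples are the $(v_i,x_{ij},v_j)$. For each of them, $D(v_i,x_{ij})+D(x_{ij},v_j)=1$ and $\hi(v_j)-\lo(v_i)=2$, so it is critical. We have $d(v_i,p)=-1$, $d(p,v_j)=2$, and $d(v,v')=1$ for distinct leaves $v,v'$. Hence $W(v_i,x_{ij},v_j)=\{p,v_i,v_j\}$. By Corollary~\ref{c:run} and Lemma~\ref{l:witness}, a set of candidates makes the network DC if and only if it is a vertex cover.
\end{proof}

\section{Conclusions and open problems}

We have classified dynamic controllability according to the constraints that tie together the events started by one action. As long as different blocks are independent, neither dependence nor partial observability affects the way in which blocks interact. Both enter only through a test on pairs of outcomes. The resulting problem is cubic for difference constraints and \coNP-complete for linear and semilinear ones.

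For dependence between blocks we have only a lower bound. Lemma~\ref{l:local} is of no help there, because the outcome of one block can no longer be changed on its own.

\begin{question}
What is the exact complexity of dynamic controllability with equations, or with arbitrary linear constraints, between different blocks?
\end{question}

\begin{question}
Is dynamic controllability tractable for STNUs with a single upper bound on the sum of all contingent delays?
\end{question}

\end{document}
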